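\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\fS}{\mathfrak S}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\bT}{\mathsf T}
\newcommand{\Or}{\widehat{\mathsf O}}
\newcommand{\ee}{\mathrm e}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Stab}{\mathbf{Stab}}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Ell}{Ell}

\begin{document}

\title[Mirror self-symmetry from Liouville's theorem]{Mirror Self-Symmetry of the Cotangent Bundle of the Full Flag Variety from Liouville's Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

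\begin{abstract}
Let $X$ be the cotangent bundle of the variety of full flags in $\C^n$, and let $A_{I,J}$ be the matrix of fixed point restrictions of its elliptic stable envelopes. Rim\'anyi, Smirnov, Varchenko and Zhou proved that exchanging the equivariant and K\"ahler parameters transposes this matrix, up to a sign and a relabeling. We give a short proof that starts from the explicit formula for the entries. It uses no $R$-matrix, no recursion and no addition formula for theta functions. The two ingredients are Liouville's theorem, applied at both generic and resonant K\"ahler parameters, and the value of the first column of the matrix at one point. The duality interface on $X\times X$ is obtained as well.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{The 3d mirror symmetry}

Three-dimensional mirror symmetry pairs two holomorphic symplectic varieties so that the equivariant parameters of each become the K\"ahler parameters of the other. The elliptic stable envelopes of Aganagic and Okounkov \cite{AO} depend on parameters of both kinds, and for them the duality predicts an exact identity. Once parameters and fixed points are matched, the two matrices of fixed point restrictions should be transposes of each other.

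Rim\'anyi, Smirnov, Varchenko and Zhou proved this for the cotangent bundle of a Grassmannian and its dual in \cite{RSVZ0}, and for the self-dual cotangent bundle of the full flag variety in \cite{RSVZ}. The second case is basic for the subject: Botta and Rim\'anyi \cite{BR} prove mirror symmetry for type $A$ bow varieties by reducing to it. The purpose of this paper is to give an elementary proof of that case.

\subsection{Elliptic stable envelopes: main results}

Let $X$ and $X'$ be two copies of the cotangent bundle of the variety of full flags in $\C^n$, with tori $\bT$ and $\bT'$. The fixed points of each are labeled by $\fS_n$. Denote the equivariant parameters by $(z,h)$ and $(z',h')$, the K\"ahler parameters by $\mu$ and $\mu'$, and let $\kappa^*$ be the substitution
\[
z'=\mu,\qquad \mu'=z,\qquad h'=h .
\]
Let $\Stab$ and $\Stab'$ be the elliptic stable envelopes of $X$ and $X'$ in the holomorphic normalization of \cite{RSVZ}, which is recalled in Section~\ref{s:stab}. We prove the following two statements, which are Theorems 1.2 and 1.3 of \cite{RSVZ}.

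\begin{Theorem}\label{t:main}
For all $I,J\in\fS_n$,
\[
\Stab(I)\big|_{\Or_J}=\kappa^*\Big(\Stab'(J^{-1})\big|_{\Or'_{I^{-1}}}\Big).
\]
\end{Theorem}

\begin{Theorem}\label{t:interface}
Some line bundle on $\Ell_{\bT\times\bT'}(X\times X')$ has a holomorphic section $\mathfrak m$ which, for every $I\in\fS_n$, restricts to $\Stab(I)$ on $X\times\{I^{-1}\}$ and to $\Stab'(I^{-1})$ on $\{I\}\times X'$. Here the parameters are identified by $\kappa$.
\end{Theorem}

\subsection{Weight functions and rigidity}

The stable envelopes of $X$ are given by the elliptic weight functions of Rim\'anyi, Tarasov and Varchenko \cite{RTV}. Theorem~\ref{t:main} is therefore an identity between explicit sums of products of theta functions, stated below as Theorem~\ref{t:sym}.

The proof in \cite{RSVZ} compares two recursions, the $R$-matrix recursion of \cite{RTV} and the Bott--Samelson recursion of Rim\'anyi and Weber \cite{RW1}. The same method works for any $G/B$ \cite{RW2}. Lenart, Zhao and Zhong \cite{LZZ} recast the duality in terms of elliptic Demazure--Lusztig operators, and a concise version of their argument appears in \cite[Section 3.3]{LXZ}. That argument takes the Weyl group relations for these operators as its input. To apply it to weight functions one must also identify them with the recursively defined classes. A different proof, by Dinkins \cite{D}, goes through vertex functions and their $q$-difference equations.

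The proof given here is specific to type $A$, but needs none of this machinery. Each row of the restriction matrix satisfies a gluing condition, a vanishing condition and a quasi-periodicity condition in the variables $z$. By Liouville's theorem these determine the row up to a scalar. Mirror symmetry thus amounts to saying that the columns satisfy the same three conditions in the variables $\mu$. Quasi-periodicity is visible in the formula.

Our main observation is that the other two conditions come from the same Liouville argument, applied at those $\mu$ where a diagonal entry vanishes. On a hyperplane $h+\mu_l-\mu_j=0$ it forces a row to be zero. On a hyperplane $\mu_j=\mu_l$ it forces two rows to be proportional. The constant of proportionality is $1$, because at $z=(-h,-2h,\dots,-nh)$ the first entry of each row collapses to a single product.

Several ingredients are due to others. Lemma~\ref{l:rigid} is the uniqueness argument of \cite[Section 3.5]{AO}, written for arbitrary $\mu$, and the resonances in the K\"ahler parameters are also studied in \cite{AO}. The triangularity, quasi-periodicity, holomorphy and divisibility properties in Section~\ref{s:prop} are known from \cite{RTV}; we prove them again so that nothing is hidden. Proving a duality by checking gluing conditions on the mirror side and invoking uniqueness is a strategy that goes back to \cite{RSVZ0}. Evaluation at a geometric progression is borrowed from the theory of Macdonald polynomials, where it accompanies the symmetry theorem \cite[Section VI.6]{M}. Similar specializations occur in the fusion procedure, see \cite{BR}.

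The whole argument is in Section~\ref{s:weight}, which can be read by itself. The remaining sections translate it into geometric language.

\section{Equivariant elliptic cohomology of $X$}\label{s:ell}

Fix $\tau$ in the upper half-plane, and put $\Lambda=\Z+\tau\Z$ and $E=\C/\Lambda$. We work additively, so our variables are logarithms of those in \cite{RSVZ}, and $h$ corresponds to $\hbar$.

A permutation $J=(J_1,\dots,J_n)$ is the map $j\mapsto J_j$, and $\circ$ denotes composition. (The product written $J\cdot\sigma$ in \cite{RSVZ} is our $\sigma\circ J$.) We put
\[
V_k(J)=\{J_1,\dots,J_k\}.
\]
At the fixed point $J$, the Chern roots $t^{(k)}=(t^{(k)}_1,\dots,t^{(k)}_k)$ of the tautological bundle $\cV_k$ restrict to the variables $z_x$, $x\in V_k(J)$.

We recall the standard description of the extended elliptic cohomology $\mathsf E_\bT(X)$. It is a reduced union of components $\Or_J\cong E^{2n+1}$, $J\in\fS_n$, with coordinates $(z,\mu,h)$. Local functions on the components form a function on $\mathsf E_\bT(X)$ if and only if those on $\Or_J$ and $\Or_{(x\,y)\circ J}$ agree along $z_x=z_y$, for every $J$ and every transposition $(x\,y)$.

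Likewise $\Ell_{\bT\times\bT'}(X\times X')$, where we set $h'=h$, has components $E^{2n+1}$ indexed by pairs $(J,K)$, with coordinates $(z,z',h)$. The component $(J,K)$ is glued to $((x\,y)\circ J,K)$ along $z_x=z_y$, and to $(J,(j\,l)\circ K)$ along $z'_j=z'_l$.

Both descriptions come from the theorem of Goresky, Kottwitz and MacPherson \cite{GKM}, applied to the products of flag varieties onto which the fixed loci of subgroups retract; see \cite{RSVZ0}. They play no role in Section~\ref{s:weight}.

\section{Elliptic weight functions and rigidity}\label{s:weight}

\subsection{Notation}

Write $\ee(u)=\exp(2\pi\sqrt{-1}\,u)$ and $q=\ee(\tau)$. The function
\[
\theta(u)=\big(\ee(u/2)-\ee(-u/2)\big)\prod_{s\ge1}\big(1-q^s\ee(u)\big)\big(1-q^s\ee(-u)\big)
\]
is odd and entire, and its zeros are simple and form the lattice $\Lambda$.

Let $\beta(u)=\beta(u,u)$ be the quadratic form of an integral symmetric bilinear form. A meromorphic function $F$ on $\C^r$ has \emph{type} $\beta$ if, for all $\gamma\in\Z^r$,
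\[
F(u+\gamma)=(-1)^{\beta(\gamma)}F(u),\qquad
F(u+\tau\gamma)=(-1)^{\beta(\gamma)}\,\ee\big(-\beta(\gamma,u)-\tau\beta(\gamma)/2\big)F(u).
\]
If $L$ is an integral linear form, then $\theta(L)$ has type $L^2$. Types add under multiplication and are compatible with integral linear substitutions. A nonzero function has at most one type.

The symbol $[\,\cdot\,]$ is $1$ if the enclosed statement holds and $0$ otherwise. We order $\fS_n$ lexicographically by $\prec$, and put $N=n(n-1)/2$ and $\sigma_0=(n,\dots,1)$. For $I\in\fS_n$ define $\mu^I\in\C^n$ by $\mu^I_x=\mu_{I^{-1}(x)}$, and let
\[
P_I(z)=\prod_{j<l}\theta\big(z_{I_l}-z_{I_j}+[I_l<I_j]h\big),\qquad
Q_I(\mu)=\prod_{j<l}\theta\big(\mu_l-\mu_j+[I_l>I_j]h\big).
\]

\subsection{Weight functions}

Let $i^{(k)}_1<\dots<i^{(k)}_k$ be the elements of $V_k(I)$, and set $t^{(n)}=z$. The weight function of \cite{RTV,RSVZ} is $W_I(t,z,\mu)=\Sym_{t^{(1)}}\cdots\Sym_{t^{(n-1)}}U_I$. Here $\Sym$ is the sum over all permutations of the indicated variables, and
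\begin{equation}\label{e:U}
U_I=\prod_{k=1}^{n-1}
\frac{\prod_{a=1}^{k}\prod_{c=1}^{k+1}\theta\big(t^{(k+1)}_c-t^{(k)}_a+\epsilon_{k,a,c}\big)}
{\prod_{1\le a<b\le k}\theta\big(h+t^{(k)}_a-t^{(k)}_b\big)\,\theta\big(t^{(k)}_b-t^{(k)}_a\big)} .
\end{equation}
With $j$ defined by $I_j=i^{(k)}_a$, the shifts are
\[
\epsilon_{k,a,c}=\begin{cases}
h,& i^{(k+1)}_c<I_j,\\
\mu_{k+1}-\mu_j+[I_{k+1}>I_j]h,& i^{(k+1)}_c=I_j,\\
0,& i^{(k+1)}_c>I_j.
\end{cases}
\]
The middle case occurs for $c=a$ if $I_{k+1}>I_j$, and for $c=a+1$ otherwise. Hence
\begin{equation}\label{e:eps}
\epsilon_{k,a,c}=[c\le a]\,h+\big[i^{(k+1)}_c=I_j\big](\mu_{k+1}-\mu_j),
\end{equation}
and in particular the shifts by $h$ do not depend on $I$.

The \emph{restriction matrix} $A_{I,J}(z,\mu)$ is obtained from $W_I$ by substituting $t^{(k)}=(z_x)_{x\in V_k(J)}$ for all $k$. We write $A_I=(A_{I,J})_{J\in\fS_n}$ for its $I$-th row.

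The summands of $A_{I,J}$ are indexed by sequences of bijections $\lambda_k\colon V_k(J)\to V_k(I)$ with $\lambda_n=\id$: one puts $t^{(k)}_a=z_x$ in \eqref{e:U} when $\lambda_k(x)=i^{(k)}_a$. If $\lambda_{k+1}(x)>\lambda_k(x)$ for some $x$, the $k$-th numerator contains $\theta(0)$. So only the \emph{admissible} summands, those with
\begin{equation}\label{e:adm}
\lambda_{k+1}(x)\le\lambda_k(x)\qquad\text{for all } k<n \text{ and } x\in V_k(J),
\end{equation}
contribute.

\subsection{Properties of the restriction matrix}\label{s:prop}

\begin{Lemma}\label{l:diag}
We have $A_{I,J}=0$ for $J\succ I$, and $A_{I,I}=P_I(z)Q_I(\mu)$.
\end{Lemma}

\begin{proof}
By \eqref{e:adm}, $\lambda_k(x)\ge x$. Thus $I_1+\dots+I_k\ge J_1+\dots+J_k$, with equality only if $\lambda_k=\id$. If $J\succ I$, this inequality fails at the first place where $I$ and $J$ differ.

If $J=I$, only the summand with all $\lambda_k=\id$ remains. In its $k$-th numerator, the factors coming from pairs of distinct elements of $V_k(I)$ cancel the denominator. The other factors are those of $P_IQ_I$ with $l=k+1$.
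\end{proof}

\begin{Lemma}\label{l:terms}
Each admissible summand of $A_{I,J}$ is an entire function of $(z,\mu,h)$ divided by a product of factors $\theta(z_x-z_y)$, $x\ne y$. If $x$ precedes $y$ in $J$ and $\lambda_k(y)<\lambda_k(x)$ for some $k\le n$, then this entire function is divisible by $\theta(h+z_y-z_x)$.
\end{Lemma}

\begin{proof}
Fix $x\neq y$. The factor $\theta(h+z_y-z_x)$ occurs in the $k$-th denominator when $\lambda_k(y)<\lambda_k(x)$, and in the $k$-th numerator when $\lambda_{k+1}(y)<\lambda_k(x)$. By \eqref{e:adm} the first inequality implies the second. This proves the first claim.

For the second claim, take the smallest $k$ such that $x,y\in V_k(J)$ and $\lambda_k(y)<\lambda_k(x)$. Since $x$ precedes $y$, we have $x\in V_{k-1}(J)$, and $\lambda_k(y)<\lambda_k(x)\le\lambda_{k-1}(x)$. So the factor occurs in the $(k-1)$-st numerator. By minimality of $k$ it does not occur in the $(k-1)$-st denominator.
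\end{proof}

\begin{Lemma}\label{l:type}
All summands of $W_I$ have the same type. Up to a multiple of $h^2$, the function $A_{I,J}/(P_J(z)Q_I(\mu))$ has type $2\sum_j\mu_j(z_{J_j}-z_{I_j})$. In particular it is $1$-periodic in each $z_x$ and each $\mu_j$, and it is multiplied by
\begin{equation}\label{e:mult}
\ee(\mu^I_x-\mu^J_x)\ \text{ under } z_x\mapsto z_x+\tau,\qquad
\ee(z_{I_j}-z_{J_j})\ \text{ under } \mu_j\mapsto\mu_j+\tau .
\end{equation}
\end{Lemma}

\begin{proof}
We compute the type of $U_I$ from \eqref{e:U} and \eqref{e:eps}. The part that is quadratic in $(t,z)$ is symmetric in each $t^{(k)}$. For $k<n$ and $i^{(k)}_a=I_j$, the rest contains $2t^{(k)}_a$ with coefficient
\[
\big(-ah-\mu_{k+1}+\mu_j\big)+\big((k-a)h+\mu_k-\mu_j\big)+\big((a-1)-(k-a)\big)h=\mu_k-\mu_{k+1}-h .
\]
The three terms come from the $k$-th numerator, the $(k-1)$-st numerator and the $k$-th denominator. The result does not depend on $a$, which proves the first claim.

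The terms involving both $z$ and $\mu$ add up to $2\sum_j(\mu_n-\mu_j)z_{I_j}$, and the terms free of $\mu$ do not depend on $I$. Restriction to $J$ turns $\sum_{k<n}(\mu_k-\mu_{k+1})\sum_at^{(k)}_a$ into $\sum_j(\mu_j-\mu_n)z_{J_j}$. Therefore $A_{I,J}$ has a type of the form
\[
R_J(z,h)+S_I(\mu,h)+2\sum_j\mu_j(z_{J_j}-z_{I_j}).
\]
Taking $J=I$ and using Lemma~\ref{l:diag}, we see that $R_I$ and $S_I$ are the types of $P_I$ and $Q_I$, up to multiples of $h^2$.
\end{proof}

\begin{Definition}
For fixed $h\in\C$ and $\mu,\nu\in\C^n$, let $\cS(\mu,\nu)$ be the vector space of tuples $f=(f_J)_{J\in\fS_n}$ of entire functions of $z$ such that
\begin{enumerate}
\item[(S1)] $f_J=f_{(x\,y)\circ J}$ on the hyperplane $z_x=z_y$;
\item[(S2)] $f_J=0$ on the hyperplane $h+z_y-z_x=0$, whenever $x>y$ and $x$ precedes $y$ in $J$;
\item[(S3)] $f_J/P_J$ is $1$-periodic in each $z_x$, and is multiplied by $\ee(\nu_x-\mu^J_x)$ under $z_x\mapsto z_x+\tau$.
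\end{enumerate}
\end{Definition}

\begin{Proposition}\label{p:rows}
The functions $A_{I,J}$ are entire in $(z,\mu,h)$, and $A_I\in\cS(\mu,\mu^I)$ for every $\mu$.
\end{Proposition}

\begin{proof}
The function $W_I$ has at most a simple pole along $t^{(k)}_a=t^{(k)}_b$. Being symmetric in these two variables, it has no pole there. Since it has a type, it has no pole along $t^{(k)}_a-t^{(k)}_b\in\Lambda$ either. Thus $W_I$ is holomorphic wherever the factors $\theta(h+t^{(k)}_a-t^{(k)}_b)$ are nonzero.

It follows that $A_{I,J}$ has no pole along $z_x-z_y\in\Lambda$. By Lemma~\ref{l:terms} it has no other poles, so it is entire. On $z_x=z_y$ the substitutions for $J$ and for $(x\,y)\circ J$ agree up to order, which gives (S1). Condition (S2) is Lemma~\ref{l:terms} with $k=n$, and (S3) is Lemma~\ref{l:type}.
\end{proof}

From now on we fix $h$ of infinite order in $E$. Identities between the entries $A_{I,J}$ extend to all $h$ by continuity.

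\begin{Lemma}\label{l:eval}
Let $z^\circ=(-h,-2h,\dots,-nh)$. There is a constant $C\ne0$, independent of $I$ and $\mu$, such that
\[
A_{I,\id}(z^\circ,\mu)=C\prod_{x<y}\theta\big(h+\mu^I_y-\mu^I_x\big).
\]
\end{Lemma}

\begin{proof}
No factor $\theta(z_x-z_y)$ with $x\neq y$ vanishes at $z^\circ$, so by Lemma~\ref{l:terms} we may evaluate term by term. If some $\lambda_k$ is not increasing, then $\lambda_k(x+1)<\lambda_k(x)$ for some $x$. By the same lemma the summand contains $\theta(h+z_{x+1}-z_x)$, which vanishes at $z^\circ$.

The remaining summand is $U_I$ at $t^{(k)}_a=-ah$. At $\mu=0$, by \eqref{e:eps}, it is independent of $I$, and each of its factors is $\theta(mh)$ with $m$ a nonzero integer. For general $\mu$, exactly one factor changes for each pair $j<l=k+1$. If $I_j<I_l$, then $c=a$ and $\theta(h)$ becomes $\theta(h+\mu_l-\mu_j)$. If $I_j>I_l$, then $c=a+1$ and $-\theta(h)$ becomes $-\theta(h+\mu_j-\mu_l)$.
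\end{proof}

\subsection{Rigidity}

\begin{Lemma}\label{l:rigid}
Let $f\in\cS(\mu,\nu)$ be nonzero, and let $J$ be the largest permutation with $f_J\ne0$. Then $\mu^J\equiv\nu \pmod{\Lambda^n}$. If $\mu^J=\nu$, then $f_J/P_J$ is constant.
\end{Lemma}

\begin{proof}
Suppose that $x$ precedes $y$ in $J$. If $x<y$, then $(x\,y)\circ J\succ J$, so $f_J$ vanishes on $z_x=z_y$ by (S1). If $x>y$, then $f_J$ vanishes on $h+z_y-z_x=0$ by (S2). The zero set of $f_J$ is $\Lambda^n$-invariant by (S3), so it contains the zeros of every factor of $P_J$. These zeros are simple, and different factors involve different pairs of variables. Hence $g=f_J/P_J$ is entire.

Expand $g=\sum_{m\in\Z^n}g_m\,\ee(m\cdot z)$. By (S3), $g_m\neq0$ implies $\nu_x-\mu^J_x\in m_x\tau+\Z$ for all $x$. Both claims follow.
\end{proof}

In particular,
\begin{equation}\label{e:unique}
\text{if $\mu_1,\dots,\mu_n$ are distinct in $E$, $f\in\cS(\mu,\mu^I)$ and $f_I=0$, then $f=0$.}
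\end{equation}

\subsection{Dual conditions}

We now show that the columns of the restriction matrix satisfy (S1) and (S2) in the K\"ahler parameters.

\begin{Proposition}\label{p:dual}
Let $j<l$. Then
\begin{enumerate}
\item[(D1)] $A_I=A_{I\circ(j\,l)}$ on the hyperplane $\mu_j=\mu_l$;
\item[(D2)] $A_I=0$ on the hyperplane $h+\mu_l-\mu_j=0$, whenever $I_j<I_l$.
\end{enumerate}
\end{Proposition}

\begin{proof}
By continuity we may take $\mu$ generic on the hyperplane in question. In the case (D2), the coordinates of $\mu$ are then distinct in $E$, and $A_{I,I}=P_IQ_I=0$. So $A_I=0$ by \eqref{e:unique}.

For (D1), put $K=I\circ(j\,l)$. We may assume that $I_j>I_l$, so that $K\prec I$. Let $\nu=\mu^I=\mu^K$ and
\[
\cS_0=\{f\in\cS(\mu,\nu): f_I=0\}.
\]
The only permutations $J$ with $\mu^J\equiv\nu$ are $I$ and $K$. By Lemma~\ref{l:rigid}, the map $f\mapsto f_K/P_K$ therefore embeds $\cS_0$ in $\C$.

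Both rows $A_I$ and $A_K$ lie in $\cS_0$. Indeed, by Lemma~\ref{l:diag}, $A_{I,I}$ contains the factor $\theta(\mu_l-\mu_j)$, and $A_{K,I}=0$. By Lemma~\ref{l:eval}, the linear functional $f\mapsto f_{\id}(z^\circ)$ takes the same value $C\prod_{x<y}\theta(h+\nu_y-\nu_x)$ on the two rows, and this value is nonzero. Since $\dim\cS_0\le1$, the rows are equal.
\end{proof}

Put
\[
I^!=\sigma_0\circ I^{-1},\qquad z^!=(\mu_n,\dots,\mu_1),\qquad \mu^!=-z .
\]
The following identity is \cite[Theorem 3.10]{RSVZ}.

\begin{Theorem}\label{t:sym}
For all $I,J\in\fS_n$,
\[
A_{I,J}(z,\mu)=(-1)^N A_{J^!,I^!}(z^!,\mu^!).
\]
\end{Theorem}

\begin{proof}
Denote the right-hand side by $B_{I,J}$. It is entire. Note that $z^!_{I^!_x}=\mu^I_x$, and that $I^!_x>I^!_y$ if and only if $x$ precedes $y$ in $I$. Comparing the factors attached to each pair of indices, we get
\begin{equation}\label{e:PQ}
P_{I^!}(z^!)=(-1)^{\ell(I)}Q_I(\mu),\qquad Q_{I^!}(\mu^!)=(-1)^{N-\ell(I)}P_I(z),
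\end{equation}
where $\ell(I)$ is the number of inversions. Hence $B_{I,I}=A_{I,I}$ by Lemma~\ref{l:diag}.

We check that the row $B_I$ lies in $\cS(\mu,\mu^I)$.

(S1) We have $((x\,y)\circ J)^!=J^!\circ(x\,y)$, and $z_x=z_y$ means $\mu^!_x=\mu^!_y$. So this is (D1).

(S2) If $x>y$ and $x$ precedes $y$ in $J$, then $J^!_y<J^!_x$. By (D2), $B_{I,J}$ vanishes where $h+\mu^!_x-\mu^!_y=h+z_y-z_x$ is zero.

(S3) By \eqref{e:PQ}, $B_{I,J}/P_J(z)=\pm A_{J^!,I^!}(z^!,\mu^!)/Q_{J^!}(\mu^!)$, which is $1$-periodic in $z_x$ by Lemma~\ref{l:type}. The shift $z_x\mapsto z_x+\tau$ is $\mu^!_x\mapsto\mu^!_x-\tau$. By \eqref{e:mult} it multiplies this function by $\ee\big(z^!_{I^!_x}-z^!_{J^!_x}\big)=\ee(\mu^I_x-\mu^J_x)$.

Thus $A_I-B_I$ lies in $\cS(\mu,\mu^I)$, and its $I$-th component is zero. By \eqref{e:unique} it vanishes for generic $\mu$, and so for all $\mu$.
\end{proof}

\subsection{Examples}

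Write $z_{xy}=z_x-z_y$ and $\mu_{jl}=\mu_j-\mu_l$.

\smallskip\noindent\textbf{Case $n=2$.} The restriction matrix is
\[
\begin{pmatrix}
\theta(z_{21})\,\theta(h+\mu_{21})&0\\[2pt]
\theta(h)\,\theta(z_{21}+\mu_{21})&\theta(h+z_{12})\,\theta(\mu_{21})
\end{pmatrix}.
\]
Its columns agree at $z_1=z_2$, which is (S1). Its rows agree at $\mu_1=\mu_2$, which is (D1).

\smallskip\noindent\textbf{Case $n=3$.} The corner entry has two summands:
\begin{align*}
A_{\sigma_0,\id}=\frac{\theta(h)}{\theta(z_{12})}\Big(&\theta(h+z_{12})\theta(h+z_{21})\theta(z_{23})\theta(\mu_{12})\theta(\mu_{23})\theta(z_{13}+\mu_{13})\\
&-\theta(h)^2\theta(z_{13})\theta(z_{12}+\mu_{12})\theta(z_{12}+\mu_{23})\theta(z_{23}+\mu_{13})\Big).
\end{align*}
At $z^\circ$ the first one vanishes, leaving $-\theta(h)^2\theta(2h)\prod_{j<l}\theta(h+\mu_{jl})$, in agreement with Lemma~\ref{l:eval}. On $\mu_1=\mu_3$, condition (D1) says that $A_{\sigma_0,\id}=A_{\id,\id}$. With $u=z_{12}$ and $m=\mu_{12}$ this reads
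\[
\theta(h)^2\theta(u+m)\theta(u-m)+\theta(m)^2\theta(h+u)\theta(h-u)=\theta(u)^2\theta(h+m)\theta(h-m).
\]
This case of the Weierstrass addition formula is thus a consequence of the proof.

\section{Elliptic stable envelopes}\label{s:stab}

Following \cite[Section 4]{RSVZ}, we let $\Stab(I)$ be the restriction of $W_I$ to $\mathsf E_\bT(X)$. By \cite[Theorem 7.3]{RTV}, it is $Q_I(\mu)$ times the stable envelope of \cite{AO} for the standard chamber. This fact only explains the terminology and is not used in the proofs. On $X'$ one takes the opposite chamber and inverts the K\"ahler parameters: $\Stab'(L)$ is the restriction to $\mathsf E_{\bT'}(X')$ of
\[
(-1)^N\,W_{\sigma_0\circ L}\big(t',(z'_n,\dots,z'_1),-\mu'\big).
\]

\begin{proof}[Proof of Theorem~\ref{t:main}]
By definition, $\Stab(I)|_{\Or_J}=A_{I,J}(z,\mu)$. On the component $\Or'_K$, the Chern roots $t'^{(k)}$ become the entries of $(z'_n,\dots,z'_1)$ in the positions $V_k(\sigma_0\circ K)$. Hence
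\[
\Stab'(L)\big|_{\Or'_K}=(-1)^NA_{\sigma_0\circ L,\,\sigma_0\circ K}\big((z'_n,\dots,z'_1),-\mu'\big).
\]
For $L=J^{-1}$ and $K=I^{-1}$, the substitution $\kappa^*$ turns this into $(-1)^NA_{J^!,I^!}(z^!,\mu^!)$. Now apply Theorem~\ref{t:sym}.
\end{proof}

\section{The duality interface}

Conditions (S1) and (D1) are exactly the two gluing conditions on $X\times X'$. To obtain the interface it remains to name the line bundle.

\begin{proof}[Proof of Theorem~\ref{t:interface}]
The line bundles $\cV_j/\cV_{j-1}$ and $\cV'_j/\cV'_{j-1}$ define a map from $\Ell_{\bT\times\bT'}(X\times X')$ to $E^{4n+1}$, with coordinates $(u,v,z,z',h)$. On the component $(J,K)$ it is given by $u_j=z_{J_j}$ and $v_j=z'_{K_j}$. Let $\mathcal L$ be the pullback of the line bundle whose sections are the functions of type
\begin{align*}
\beta={}&Nh^2+\sum_{j<l}\big((z_j-z_l)^2+(z'_j-z'_l)^2\big)+2\sum_j(z'_ju_j-z_jv_j)\\
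&+2h\sum_j\big(j(u_j+v_j-z_j)+(j-n-1)z'_j\big).
\end{align*}
By Section~\ref{s:ell}, a holomorphic section of $\mathcal L$ is a collection of entire functions $\mathfrak m_{J,K}(z,z',h)$ that have the restricted types and agree along the gluing hyperplanes.

Put $\mathfrak m_{J,K}=A_{I,J}(z,z')$, where $I=K^{-1}$. Up to multiples of $h^2$, the types of $P_J(z)$ and $Q_I(z')$ are
\[
\sum_{j<l}(z_j-z_l)^2+2h\sum_j(j-J_j)z_{J_j}
\qquad\text{and}\qquad
\sum_{j<l}(z'_j-z'_l)^2+2h\sum_j(I_j+j-n-1)z'_j .
\]
By \eqref{e:eps}, the coefficient of $h^2$ in the type of $A_{I,J}$ does not depend on $I$ or $J$, and it equals $N$ by Lemma~\ref{l:diag}. Lemma~\ref{l:type} now shows that $\mathfrak m_{J,K}$ has the type obtained by restricting $\beta$.

The functions $\mathfrak m_{J,K}$ are entire by Proposition~\ref{p:rows}. They glue along $z_x=z_y$ by (S1). They glue along $z'_j=z'_l$ by (D1), since $((j\,l)\circ K)^{-1}=I\circ(j\,l)$. So they define a holomorphic section $\mathfrak m$ of $\mathcal L$.

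The restriction of $\mathfrak m$ to $X\times\{I^{-1}\}$ has components $A_{I,J}$, $J\in\fS_n$, and so equals $\Stab(I)$. Its restriction to $\{I\}\times X'$ has components $A_{K^{-1},I}$, $K\in\fS_n$. By Theorem~\ref{t:main}, these are the components of $\Stab'(I^{-1})$.
\end{proof}

\end{document}
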